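\documentclass[aps,pre,reprint]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\smax}{s_{\max}}
\allowdisplaybreaks

\begin{document}

\title{Exact power-law tails of the local density of states\\ of weighted random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine both tails of the local density of states (LDoS) distribution of weighted Erd\H{o}s-R\'enyi graphs. The result holds throughout the extended phase, at any mean degree $p>1$, and for a broad class of edge weights and on-site disorder. Starting from the cavity equations, and with no expansion in $1/p$, we prove that the probability of an LDoS below $x$ vanishes as $x^{s}$, and that the probability of an LDoS above $x$ decays as $x^{-1-s}$. The number $s$ solves a linear eigenvalue problem involving only the finite trees that hang from the giant component, and it always satisfies $0<s<1/2$. The tail exponent $2+s$ of the distribution therefore lies strictly between $2$ and $5/2$, which corrects the recently proposed value $3$. We obtain both amplitudes, and show that the symmetry predicted by the non-linear sigma model holds for the exponents but fails for the amplitudes. We also prove that the mean inverse participation ratio decays more slowly than $N^{-1/2}$.
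\end{abstract}

\maketitle

\section{Introduction}

The local density of states (LDoS) of a disordered system varies from site to site, and its distribution serves as the order parameter of the Anderson transition \cite{anderson,act,mf}. A power-law tail in this distribution indicates that rare sites carry anomalously large amplitudes. Such tails are familiar in the localised phase and at criticality, where they are associated with multifractality \cite{evers}.

On sparse random networks, they also appear in the extended phase. Cugliandolo, Schehr, Tarzia and Venturelli \cite{cstv} observed them numerically on Erd\H{o}s-R\'enyi (ER) graphs with Gaussian weights, and attributed them to weak links. Baron and Rogers \cite{br} then studied the cavity equations through an expansion in the inverse mean degree $1/p$. They argued that the LDoS distribution decays as $x^{-3}$ whenever the squared weights have a finite, non-zero density at the origin, and deduced an inverse participation ratio (IPR) of order $\ln N/N$. They left other weight distributions open. Rigorous work on ER graphs has established extended states at large $p$ \cite{ab}, an absolutely continuous component of the mean spectrum for all $p>1$ \cite{bcs}, and Wigner-Dyson statistics for diverging $p$ \cite{bchhk}. We know of no published exact determination of the tail at fixed $p$.

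In this work, we find the exponents and amplitudes of both tails. The large-$x$ exponent is $2+s$, where $s$ depends on the degree, the energy and the disorder, and always lies in $(0,1/2)$. Two effects are responsible. First, a finite tree that is nearly resonant blocks transmission through the site from which it hangs, so that no weak link is needed. Second, many partial blockages can accumulate along a chain. Both effects are exponentially rare in $p$, and so neither appears at any order in $1/p$.

Several of our ingredients are borrowed. The separation of finite from infinite branches is used in Refs.~\cite{bordenave,ab,bcs}, the last of which also employs products of $2\times2$ matrices. Unbranched lineages are known to control the lower tails of linear branching recursions \cite{liu}. Power laws generated by random matrix products go back to Kesten \cite{kesten,glp}, and hyperbolic estimates for resolvents to Ref.~\cite{fhs}. The resonances are approximate versions of the molecular states of Kirkpatrick and Eggarter \cite{ke}. The main new steps are a proof that branching sites are negligible for every non-real solution of the cavity equations, and a duality that links the two tails.

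We define the ensembles in Section \ref{sec:model} and reduce the cavity equations to a chain in Section \ref{sec:cavity}. Section \ref{sec:operator} introduces the transfer operator that fixes $s$. The tails are derived in Section \ref{sec:tails}, finite graphs are treated in Section \ref{sec:ipr}, and Section \ref{sec:summary} contains a discussion. The appendices supply the technical parts of the proofs.

\section{Ensembles and quantities of interest}\label{sec:model}

Each pair of $N$ sites is joined independently with probability $p/N$, where $p>1$. The real symmetric matrix $J$ has $J_{ij}^2=u_{ij}>0$ on the edges and $J_{ij}=0$ on all other pairs, with diagonal elements $J_{ii}=V_i$. The $u_{ij}$ and the $V_i$ are independent IID families, with $\langle u\rangle$ and $\langle|V|\rangle$ finite. Weak links are characterised by
\begin{align}
a=\sup\{\sigma\ge0:\langle u^{-\sigma}\rangle<\infty\},\quad \smax=\min(a,\tfrac12).
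\end{align}
We assume that $a>0$ and, if $a<1/2$, that $\langle u^{-a}\rangle=\infty$. This is so for any density that behaves as $u^{a-1}$ near zero. At energy $\omega$, we require one of the following conditions.
\begin{itemize}
\item[(O)] $V=0$, $\omega\neq0$, and $u$ has a density $P(u)$ such that $uP(u)$ is bounded.
\item[(D)] $V$ has a bounded density. The weights need not have a density.
\end{itemize}
Case (O) includes the three distributions used in Ref.~\cite{br}, for which $a=1$, and the Gaussian weights of Ref.~\cite{cstv}, for which $a=1/2$. Case (D) includes the Anderson model on the unweighted ER graph, for which $a=\infty$. When we discuss large $p$, we set $u=\hat u/p$ and fix the law of $\hat u$, with $\langle\hat u\rangle=1$.

The LDoS is $\rho_i=\pi^{-1}\im G_{ii}$, where $G=(\omega-i\epsilon-J)^{-1}$ and the limit $N\to\infty$ is taken before $\epsilon\to0^+$. We denote the normalised eigenvectors by $\psi^{(\nu)}$ and the eigenvalues by $\lambda_\nu$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

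\section{Cavity equations on the giant component}\label{sec:cavity}

\subsection{Separation of the finite trees}

The local resolvent obeys the distributional cavity equation \cite{rogers,bl}
\begin{align}
G\eqd\frac{1}{\omega-V-\sum_{j=1}^{k}u_jG_j}.\label{cavity}
\end{align}
Here $k$ is Poisson with mean $p$, the $G_j$ are copies of $G$, and all variables on the right are independent. We call a solution with $\im G\ge0$ \emph{extended} if $\theta=\Pr(\im G>0)$ is positive. Our results apply to every extended solution. Appendix \ref{app:extended} confirms that the limit $\epsilon\to0^+$ produces such solutions at large $p$.

The right-hand side of Eq.~(\ref{cavity}) is real exactly when all the $G_j$ are real. Hence $1-\theta=e^{-p\theta}$, and $\theta$ is the fraction of sites in the giant component. The numbers of non-real and real $G_j$ are independent Poisson variables, with means $p\theta$ and
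\begin{align}
\kappa=p(1-\theta)<1,\qquad \kappa e^{-\kappa}=pe^{-p}.
\end{align}
Conditioned on being real, $G$ solves Eq.~(\ref{cavity}) with $p$ replaced by $\kappa$. Iteration of that equation stops on a finite tree, so its solution is unique. We write it as $1/\zeta$, where
\begin{align}
\zeta\eqd\omega-V-\sum_{j=1}^{k}\frac{u_j}{\zeta_j},\qquad k\sim\mathrm{Poisson}(\kappa).\label{zeta}
\end{align}
Appendix \ref{app:zeta} establishes three properties of $\zeta$.
\begin{itemize}
\item[(Z1)] It has a bounded density on $[-\eta,\eta]$, where $\eta=|\omega|/2$ in case (O) and $\eta=\infty$ in case (D). The bound is uniform in $p$ for $u=\hat u/p$.
\item[(Z2)] For each real $x$ there is a tree shape such that, given this shape, the law of $\zeta$ dominates a positive multiple of Lebesgue measure near $x$.
\item[(Z3)] $\langle|\zeta|^{2\sigma}\rangle<\infty$ for $0<\sigma<1/2$, but $\langle|\zeta|\rangle=\infty$.
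\end{itemize}

\subsection{Reduction to a chain}

From now on, $G$ is conditioned on $\im G>0$, and $\rho=\pi^{-1}\im G$ is the LDoS on the giant component. Then
\begin{align}
G\eqd\frac{1}{\zeta-\sum_{j=1}^{K}u_jG_j},\label{giant}
\end{align}
where $K$ is Poisson with mean $p\theta$, conditioned on $K\ge1$, and is independent of $\zeta$. We have $\Pr(K=1)=p\theta e^{-p\theta}/\theta=\kappa$. When $K=1$, the recursion is the M\"obius map $g\mapsto M\cdot g=1/(\zeta-ug)$ associated with
\begin{align}
M=\frac{1}{\sqrt u}\begin{pmatrix}0&1\\-u&\zeta\end{pmatrix},\quad
T=M^{-1}=\frac{1}{\sqrt u}\begin{pmatrix}\zeta&-1\\u&0\end{pmatrix}.
\end{align}
Both matrices have unit determinant, and they have equal norms.

Let $B$ be the right-hand side of Eq.~(\ref{giant}) conditioned on $K\ge2$, that is, the resolvent at a branching site. Iterating up to the first such site gives the exact representation
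\begin{align}
G\eqd\Pi\cdot B,\qquad\Pi=M_1\cdots M_n.\label{chain}
\end{align}
The length $n\ge0$ has probability $(1-\kappa)\kappa^n$, and $n$, $B$ and the IID matrices $M_k$ are independent. The law of $B$ is unknown, but we shall need only a bound on its moments.

\section{Transfer operator and the tail exponent}\label{sec:operator}

The growth of the product is measured by the generalised Lyapunov exponent $\ln\Lambda$, where
\begin{align}
\Lambda(\sigma)=\lim_{n\to\infty}\langle\|M_1\cdots M_n\|^{2\sigma}\rangle^{1/n}.
\end{align}
Since $\|M\|^2\le(1+u^2+\zeta^2)/u$, property (Z3) and submultiplicativity show that the limit exists and is finite for $0\le\sigma<\smax$. By H\"older's inequality $\ln\Lambda$ is convex, and $1\le\Lambda(\sigma)\le\langle\|M\|^{2\sigma}\rangle\to1$ as $\sigma\to0$.

Consider even Borel functions of $v\in\mathbb R^2\setminus\{0\}$ that are homogeneous of degree $2z$. We identify them with functions on the unit circle and use the supremum norm there. For $0<\re z<\smax$, the operators
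\begin{align}
L_zf(v)=\langle f(Tv)\rangle,\qquad\tilde L_zf(v)=\langle f(Mv)\rangle
\end{align}
are bounded and depend analytically on $z$. For real $z=\sigma$, Appendix \ref{app:operator} shows that $\Lambda(\sigma)$ is the simple leading eigenvalue of both. The eigenfunctions $h,\tilde h$ are continuous and strictly positive. The left eigenvectors $\ell,\tilde\ell$ are absolutely continuous positive measures of full support. We normalise them so that $\ell(h)=\tilde\ell(\tilde h)=1$.

To bound $\Lambda$, put $x_i=\ell(|v_i|^{2\sigma})>0$. The eigenvalue equation gives
\begin{align}
\Lambda x_1=\langle u^{-\sigma}\rangle\,\ell\big(\langle|\zeta v_1-v_2|^{2\sigma}\rangle\big),\quad
\Lambda x_2=\langle u^{\sigma}\rangle x_1.\nonumber
\end{align}
Let $\zeta'$ be an independent copy of $\zeta$. As $|\cdot|^{2\sigma}$ is subadditive, we obtain
\begin{align}
\tfrac12\langle|\zeta-\zeta'|^{2\sigma}\rangle\le\frac{\Lambda(\sigma)}{\langle u^{-\sigma}\rangle}
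\le\langle|\zeta|^{2\sigma}\rangle+\frac{\langle u^\sigma\rangle}{\Lambda(\sigma)}.\label{bounds}
\end{align}
The lower bound forces $\Lambda(\sigma)\to\infty$ as $\sigma\to\smax$. If $a<1/2$, this is because $\langle u^{-\sigma}\rangle$ diverges. Otherwise it follows from (Z3) and Fatou's lemma. By convexity, the equation
\begin{align}
\boxed{\kappa\,\Lambda(s)=1}\label{exponent}
\end{align}
therefore has exactly one root in $(0,\smax)$. Moreover, $\Lambda'(s)>0$, and $\kappa\Lambda(\sigma)<1$ for $\sigma<s$.

Appendix \ref{app:operator} also shows that $(1-\kappa L_z)^{-1}$ is analytic at all points with $0<\re z\le s$, except for a simple pole at $s$:
\begin{align}
(1-\kappa L_z)^{-1}f=\frac{h\,\ell(f)}{\kappa\Lambda'(s)(s-z)}+\text{analytic}.\label{pole}
\end{align}
The same holds with tildes. Here and below, the eigenvectors are those at $\sigma=s$.

\section{LDoS distribution and its two tails}\label{sec:tails}

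\subsection{Statement of the result}

\textbf{Theorem 1.} \emph{Under the assumptions of Section \ref{sec:model}, every extended solution satisfies}
\begin{align}
\Pr(\rho<x)&\sim\frac{A_-}{s}\,x^{s}&&(x\to0),\label{small}\\
\Pr(\rho>x)&\sim\frac{A_+}{1+s}\,x^{-1-s}&&(x\to\infty).\label{large}
\end{align}
\emph{Here $s\in(0,\min(a,1/2))$ is the root of Eq.~(\ref{exponent}), and the amplitudes $A_\pm\in(0,\infty)$ are given by Eqs.~(\ref{Aminus}) and (\ref{Aplus}).}

The symbol $\sim$ means that the ratio tends to one. These are the integrated forms of the laws $P_{\rm LDoS}(x)\simeq A_-x^{s-1}$ and $P_{\rm LDoS}(x)\simeq A_+x^{-2-s}$. In particular, $\langle\rho^q\rangle$ is finite exactly when $-s<q<1+s$.

For the proof, we associate with each $g$ in the upper half-plane the quadratic form $Q_g$ and its trace $\phi(g)$,
\begin{align}
Q_g(v)=\frac{|v_1-gv_2|^2}{\im g},\qquad\phi(g)=\frac{1+|g|^2}{\im g}.
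\end{align}
The form has unit determinant, so $1/\phi\le Q_g\le\phi$ on the unit circle. Direct substitution gives $Q_{M\cdot g}(Mv)=Q_g(v)$ for every real $M$ with unit determinant, and hence $\phi(M\cdot g)\le\|M\|^2\phi(g)$. With $e_1=(1,0)$, Eq.~(\ref{chain}) becomes
\begin{align}
1/\im G\eqd Q_B(T_n\cdots T_1e_1).\label{imG}
\end{align}

The key estimate, proved in Appendix \ref{app:branching}, is that branching sites have lighter tails than chains. There is a $\sigma_1>s$ for which
\begin{align}
\langle\phi(B)^{\sigma_1}\rangle<\infty,\qquad\langle(\im B)^{1+\sigma_1}\rangle<\infty.\label{branch}
\end{align}

We also use the Wiener-Ikehara theorem \cite{korevaar} in the following form. Let $Z>0$ and $\alpha>0$. Suppose that $\langle Z^z\rangle$ converges in a strip to the left of the line $\re z=\alpha$, and that $\langle Z^z\rangle-R/(\alpha-z)$ extends continuously to this line. Then $\Pr(Z>t)\sim Rt^{-\alpha}/\alpha$. (The usual statement gives $\langle Z^{\alpha+1};1\le Z\le t\rangle\sim Rt$, and one integrates by parts.)

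\subsection{Small values of the LDoS}

Define $b_z(v)=\langle Q_B(v)^z\rangle$. By Eq.~(\ref{branch}), it is analytic in the supremum norm for $0<\re z<\sigma_1$. Summing over $n$ in Eq.~(\ref{imG}) gives, for $0<\re z<s$,
\begin{align}
\langle(\im G)^{-z}\rangle=(1-\kappa)\big[(1-\kappa L_z)^{-1}b_z\big](e_1).
\end{align}
Equation (\ref{pole}) and the Wiener-Ikehara theorem now yield Eq.~(\ref{small}), with
\begin{align}
A_-=\pi^{s}\,\frac{1-\kappa}{\kappa\Lambda'(s)}\,h(e_1)\,\ell(b_s)>0.\label{Aminus}
\end{align}

\subsection{Large values of the LDoS}

For functions $f$ and $b$ of degrees $2z$ and $-2-2z$, define
\begin{align}
(f,b)=\int_{-\infty}^{\infty}f(r,1)\,b(r,1)\,dr.
\end{align}
This equals the integral of $fb$ over half of the unit circle. A M\"obius change of the variable $r$ shows that $(f,b\circ T)=(f\circ M,b)$. The pairing thus converts the negative exponent $-1-z$ into the positive exponent $z$.

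The first step of the chain gives $Te_1=\sqrt u\,(\zeta/u,1)$. Consequently $\langle b(Te_1)\rangle=(f_z,b)$, where $f_z$ is the weighted density
\begin{align}
f_z(r,1)=\langle u^{-z}\delta(\zeta-ur)\rangle.\label{fz}
\end{align}
Let us check that $f_z$ is bounded on the circle, writing $\sigma=\re z$. By (Z1), the contribution of $|\zeta|\le\eta$ is at most $C\langle u^{-\sigma}\rangle$. The remainder arises only in case (O), where we integrate over $u$ first. This produces $u^{1-z}P(u)/|\zeta|$ at $u=\zeta/r$, whose modulus is at most $C|r|^\sigma\eta^{-1-\sigma}$. Hence $|f_z(r,1)|\le C(1+r^2)^\sigma$, as required. The bound is locally uniform in $z$, so $f_z$ is analytic in the supremum norm by Cauchy's estimates.

On the half-circle, $Q_g^{-1}$ integrates to $\pi$, so $Q_g^{-1-\sigma}$ has integral at most $\pi\phi(g)^\sigma$. By Eq.~(\ref{branch}), $b_{-1-z}$ is therefore analytic in the $L^1$ norm for $0<\re z<\sigma_1$. Applying the pairing to Eq.~(\ref{imG}) for $n\ge1$ gives
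\begin{align}
\frac{\langle(\im G)^{1+z}\rangle}{1-\kappa}={}&\langle(\im B)^{1+z}\rangle\nonumber\\
&+\kappa\big((1-\kappa\tilde L_z)^{-1}f_z,\;b_{-1-z}\big)
\end{align}
for $0<\re z<s$. The first term is analytic across $\re z=s$, by Eq.~(\ref{branch}). The second has only the pole in Eq.~(\ref{pole}). We obtain Eq.~(\ref{large}), with
\begin{align}
A_+=\pi^{-1-s}\,\frac{1-\kappa}{\Lambda'(s)}\,\tilde\ell(f_s)\,(\tilde h,b_{-1-s}).\label{Aplus}
\end{align}
This is positive because $f_s>0$ almost everywhere, by (Z2). The proof of Theorem 1 is complete.

\subsection{Amplitude ratio and the sigma-model symmetry}

The unknown law of $B$ cancels in the ratio of the amplitudes. Write $v\wedge w=v_1w_2-v_2w_1$. Since $Mv\wedge w=v\wedge Tw$, the eigenfunctions may be taken to be
\begin{align}
\tilde h(v)=\int|v\wedge w|^{2s}\ell(dw),\quad h(w)=\int|v\wedge w|^{2s}\tilde\ell(dv),\nonumber
\end{align}
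with the measures scaled so that $\ell(h)=\tilde\ell(\tilde h)=1$. We also have
\begin{align}
\big(|\cdot\wedge\,w|^{2s},Q_g^{-1-s}\big)=c_s\,Q_g(w)^s,\quad c_s=\frac{\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s+1)}.\nonumber
\end{align}
For $w=e_1$ this is an elementary integral, and the general case follows from the covariance of $Q_g$. Thus $(\tilde h,b_{-1-s})=c_s\ell(b_s)$, and
\begin{align}
\frac{A_+}{A_-}=\frac{\kappa\,c_s}{\pi^{1+2s}}\int\mu(dr)\,\langle u^{-s}\delta(\zeta-ur)\rangle.\label{ratio}
\end{align}
Here $\mu$ is the probability measure on $r=v_1/v_2$ that is proportional to $|v_2|^{2s}\tilde\ell(dv)$. For bounded test functions $F$, it satisfies
\begin{align}
\int F\,d\mu=\kappa\int\mu(dr)\Big\langle\frac{|\zeta-ur|^{2s}}{u^s}F\Big(\frac{1}{\zeta-ur}\Big)\Big\rangle.\label{linear}
\end{align}
This is an equation of the type introduced by Abou-Chacra, Anderson and Thouless \cite{act}. The difference is that it is posed on subcritical trees and at a negative exponent.

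The non-linear sigma model predicts the symmetry $P_{\rm LDoS}(x)=(x/\bar\rho)^{-3}P_{\rm LDoS}(\bar\rho^2/x)$, where $\bar\rho$ is the mean LDoS \cite{mf,fs}. Our exponents $s-1$ and $-2-s$ obey it exactly. For the amplitudes, it would require $A_+/A_-=\bar\rho^{1+2s}$, which is false in general. Indeed, take case (O) with $\hat u$ of bounded density. The estimates below Eq.~(\ref{fz}) then give $f_s(r,1)\le C\sqrt p$, so that
\begin{align}
A_+/A_-\le Cp^{3/2}e^{-p}.
\end{align}
On the other hand, $\bar\rho$ remains bounded away from zero at large $p$ for $|\omega|<2$ (Appendix \ref{app:extended}).

\subsection{Large degree and failure of the $x^{-3}$ law}

Set $u=\hat u/p$, and note that $\kappa\le pe^{1-p}$. Equation (\ref{zeta}) and (Z1) give
\begin{align}
\langle|\zeta|^{2s}\rangle\le C+\frac{C\kappa p^{-2s}}{1-2s}.\nonumber
\end{align}
Inserting this into the upper bound in Eq.~(\ref{bounds}) at $\sigma=s$, we find
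\begin{align}
1\le C\kappa\,\langle\hat u^{-s}\rangle\Big[\sqrt p+\frac{\kappa}{1-2s}\Big].
\end{align}
It follows that $s\to\min(a,1/2)$ as $p\to\infty$, so the upper limit in Theorem 1 is sharp. For $a>1/2$, which covers the ensembles of Ref.~\cite{br}, we obtain for large $p$
\begin{align}
0<\tfrac52-(2+s)\le Cp^2e^{-2p}.
\end{align}

The value $5/2$ has a simple interpretation. A side tree has an eigenvalue within $\delta$ of $\omega$ with probability of order $\delta$. It then makes $|\zeta|$ of order $1/\delta$, and reduces the escape rate through its site by a factor $\delta^2$. Escape rates below $y$ thus have probability at least of order $y^{1/2}$, whatever the weights. Repeated blockages along a chain lower the exponent from $1/2$ to $s$.

The argument of Ref.~\cite{br} relies on the density of the self-energy tending to a constant as its imaginary part $Y$ tends to zero. However, $Y=u_1\im G_1$ with probability $\kappa$, so Eq.~(\ref{small}) implies $\Pr(Y<y)\ge cy^s$. The density of $Y$ is therefore unbounded. Since resonant trees are rare, an exponent near $3$ may still describe an intermediate range of $x$, which would account for the numerics of Ref.~\cite{br}. We have not proved this last statement.

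\section{Localised eigenvectors and the IPR}\label{sec:ipr}

The same chains can be found in a finite graph, where they trap eigenvectors. Appendix \ref{app:finite} proves the following.

\textbf{Theorem 2.} \emph{Let $I$ be a compact interval of positive length, with $0\notin I$ in case (O). Let $s'<1/2$ be such that $s(\omega)\le s'$ on a subset of $I$ of positive measure. For large $N$, the mean number of eigenvectors of the giant component with $\lambda_\nu\in I$ and $\max_i|\psi_i^{(\nu)}|^2\ge c/\ln N$ is at least $cN^{1-s'}/\ln^3N$.}

Such an $s'$ always exists, because $s(\omega)<1/2$ at every energy. For the generalised IPRs on the giant component, it follows that
\begin{align}
\frac1N\Big\langle\sum_{\lambda_\nu\in I}\sum_i|\psi_i^{(\nu)}|^{2q}\Big\rangle\ge\frac{c\,N^{-s'}}{(\ln N)^{3+q}}.\label{ipr}
\end{align}
This excludes the scaling $I_2\sim\ln N/N$ in every such energy window. The fractal dimensions of the window-averaged moments obey $D(q)\le s'/(q-1)$ for $q>1$, and in particular $D(2)<1/2$.

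The heuristic correspondence between the LDoS and the eigenvectors used in Refs.~\cite{cstv,br} would give $D(q)=\min[1,s/(q-1)]$. We have not proved the upper bounds on the IPRs that this equality requires. Note also that Eq.~(\ref{ipr}) is produced by rare states, and says nothing about a typical eigenvector.

\section{Summary and discussion}\label{sec:summary}

We have shown that, in the extended phase, both tails of the LDoS distribution of a weighted ER graph are pure power laws. The exponents and the ratio of the amplitudes depend only on the finite side trees. They can be computed from Eqs.~(\ref{zeta}), (\ref{linear}) and (\ref{ratio}) without solving the non-linear problem on the giant component. The large-$x$ exponent is always below $5/2$, even when the weights are constant and the disorder is purely diagonal.

Some questions remain open. Our conditions exclude $\omega=0$ when the diagonal vanishes, and they exclude the unweighted graph with no on-site disorder, for which $\zeta$ is discrete. We have also not located the value of $x$ at which the asymptotic tail sets in. Continuing the Mellin transforms past the pole at $s$ may give access to this crossover, and hence to the effective exponents seen in simulations.

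\appendix

\section{Distribution of $\zeta$}\label{app:zeta}

In case (O), for fixed $x\ne0$, the variable $ux$ has density at most $C/|y|$ at $y$. If $|\sum_{j\le k}u_jx_j|\ge\delta$, then some term has modulus at least $\delta/k$. A union bound therefore gives
\begin{align}
\Pr\Big(\sum_{j\le k}u_jx_j\in E\Big)\le\frac{Ck^2|E|}{\delta}\label{wegner}
\end{align}
for any fixed real $x_j$ and any Borel set $E$ disjoint from $(-\delta,\delta)$. The constant is unchanged if $u$ is rescaled.

Induction on the depth of the tree shows that $\zeta\neq0$ almost surely, so Eq.~(\ref{zeta}) is well defined. Property (Z1) follows from Eq.~(\ref{wegner}) with $\delta=|\omega|/2$ in case (O), and from the density of $V$ in case (D).

For (Z2), observe that a leaf contributes $u/(\omega-V)$ to the sum in Eq.~(\ref{zeta}), and that this has a density in both cases. The convolution of two bounded integrable functions is continuous. Hence the joint contribution of two leaves has a density bounded below on some open interval $I_0$.

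The support $S$ of the whole sum is closed under addition and contains $I_0$, so it contains a half-line. Suppose that this is $[A,\infty)$; the other case is symmetric. Then $\zeta<0$ with positive probability, so $S$ contains a negative number, and therefore $S=\mathbb R$. Given $x$, we can thus choose a shape for which $\zeta\in x+I_0$ with positive probability. Attaching two more leaves to its root proves (Z2).

By (Z1), $\langle|\zeta|^{-2\sigma}\rangle\le C/(1-2\sigma)$ for $0<\sigma<1/2$. Subadditivity of $|\cdot|^{2\sigma}$ in Eq.~(\ref{zeta}) then gives the first part of (Z3). By (Z2) at $x=0$, we have $\langle1/|\zeta|\rangle=\infty$. Restricting Eq.~(\ref{zeta}) to $k=1$ gives the second part.

\section{Spectrum of the transfer operators}\label{app:operator}

\emph{Smoothing.} We first show that $M_1M_2M_3$ has a density with respect to Haar measure on $SL_2(\mathbb R)$. Regard the product as a map of $g_0$, and let $g=M_3\cdot g_0$. An infinitesimal change of one parameter is equivalent to displacing $g$ by a polynomial of degree at most two. These polynomials form the Lie algebra of the group. Up to non-zero factors, the displacements are
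\begin{align}
\zeta_1,\zeta_2,\zeta_3&:\quad(\zeta_2-u_2g)^2,\quad1,\quad g^2;\nonumber\\
u_1,u_2,u_3&:\quad\zeta_2-u_2g,\quad g,\quad g(1-\zeta_3g).\nonumber
\end{align}
Each triple is linearly independent when $\zeta_2\zeta_3\ne0$, which holds almost surely. The first set of parameters has a density in case (D), and the second has one in case (O). Conditioning on the other set, we obtain a local diffeomorphism and hence the claim. The argument also applies to sites without side trees, and the conclusion passes to the inverse product $T_3T_2T_1$.

\emph{Compactness.} Let $D$ be the density of $T_3T_2T_1$, and let $R_v$ be the rotation taking $e_1$ to the unit vector $v$. Then
\begin{align}
L_z^3f(v)=\int D(HR_v^{-1})f(He_1)\,dH.\nonumber
\end{align}
If $D$ is continuous with compact support, these functions are equicontinuous over $\|f\|\le1$. A general $D$ can be approximated by such densities in the $L^1$ norm with weight $\|H\|^{2\re z}$, which controls the operator norm. So $L_z^3$ is compact, and it maps bounded functions to continuous ones. The non-zero spectrum of $L_z$ therefore consists of isolated eigenvalues with continuous (generalised) eigenfunctions.

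\emph{Leading eigenvalue.} For real $\sigma$, we have $\|H\|^{2\sigma}\le|He_1|^{2\sigma}+|He_2|^{2\sigma}$, so the spectral radius of $L_\sigma$ is $\Lambda(\sigma)$. The matrix $T$ acts on $r=v_1/v_2$ by $r\mapsto(\zeta-1/r)/u$, and $\zeta$ has full support. After two or more steps, the direction therefore has full support from any starting point. Thus $L_\sigma^3$ maps every non-zero, non-negative continuous function to a strictly positive one.

The Krein-Rutman theorem \cite{deimling} states that the spectral radius of a compact operator with this property is an algebraically simple eigenvalue, larger in modulus than all others, with a strictly positive eigenfunction and a positive left eigenvector. The same conclusions pass from $L_\sigma^3$ to $L_\sigma$. The identity $\ell=\Lambda^{-3}\ell L_\sigma^3$ shows that $\ell$ is absolutely continuous with full support. Analytic perturbation of a simple eigenvalue gives Eq.~(\ref{pole}).

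\emph{Absence of other poles.} For $\re z<s$, the Neumann series converges, because $|L_z^nf|\le L_{\re z}^n|f|$. Suppose that $\kappa L_{s+i\tau}f=f$ with $f\ne0$ continuous. Then $|f|\le\kappa L_s|f|$, and integration against $\ell$ shows that equality holds. We may therefore take $|f|=h$.

Equality in the triangle inequality means that $\chi=f/h$ satisfies $\chi(Tv)=\chi(v)$ for all $v$ and all $T$ in the support. The matrices preserving $\chi$ form a subgroup, which has positive Haar measure by the smoothing property. It is therefore open, and so equals $SL_2(\mathbb R)$. Hence $\chi$ is constant. Since $\chi$ has degree $2i\tau$, we conclude that $\tau=0$.

All of these arguments apply to $\tilde L_z$ as well, with the action $r\mapsto1/(\zeta-ur)$.

\section{Moments at a branching site}\label{app:branching}

We prove Eq.~(\ref{branch}) using no information about $G$ except Eq.~(\ref{giant}) and $\im G>0$. Write
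\begin{align}
X_j+iY_j=u_jG_j,\quad X=\sum_jX_j,\quad Y=\sum_jY_j.\nonumber
\end{align}
All moments of $K$ are finite.

\emph{Step 1: the modulus.} If $|G|>t$, then $|\zeta-X|<1/t$. For $|\zeta|\le\eta$, this has probability at most $C/t$ by (Z1). For $|\zeta|>\eta$ and $t>2/\eta$, the same bound follows from Eq.~(\ref{wegner}). Hence $\langle|G|^{2\sigma}\rangle<\infty$ for $0<\sigma<1/2$.

\emph{Step 2: a pointwise inequality.} For $K\ge2$, we have
\begin{align}
\phi(B)&=\frac{1+|\zeta-\sum_ju_jG_j|^2}{Y}\nonumber\\
&\le(K+1)\sum_j\frac{1+\zeta^2+u_j^2|G_j|^2}{Y}.\nonumber
\end{align}
Let $j'=j+1$ modulo $K$, so that $j'\ne j$. For every $\delta>0$,
\begin{align}
\frac1Y\le\frac1\delta+\frac{\mathbf 1\{Y_{j'}<\delta\}}{Y_j}.\nonumber
\end{align}
Consequently
\begin{align}
\phi(B)\le\frac U\delta+\sum_jU_j\,\phi(G_j)\,\mathbf 1\{Y_{j'}<\delta\},\label{key}
\end{align}
where
\begin{align}
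U&=(K+1)\sum_j(1+\zeta^2+u_j^2|G_j|^2),\nonumber\\
U_j&=(K+1)(1+\zeta^2+u_j^2)/u_j\ge1.\nonumber
\end{align}
By Step 1 and (Z3), $U$ has finite moments of order below $1/2$, and $U_j$ has finite moments of order below $\smax$. Given $K$, the three factors in each term of the sum in Eq.~(\ref{key}) are independent.

\emph{Step 3: moments below $s$.} Fix $0<\sigma<s$, so that $\langle\|\Pi\|^{2\sigma}\rangle<\infty$. Let $m_t=\langle\min(\phi(G),t)^\sigma\rangle$. The function $\min(\cdot,t)^\sigma$ is subadditive, and $\min(bx,t)\le b\min(x,t)$ for $b\ge1$. Equations (\ref{chain}) and (\ref{key}) therefore give
\begin{align}
m_t&\le\langle\|\Pi\|^{2\sigma}\rangle\,\langle\min(\phi(B),t)^\sigma\rangle\nonumber\\
&\le C\big[\delta^{-\sigma}+\Pr(Y_1<\delta)\,m_t\big],
\end{align}
with $C$ independent of $t$ and $\delta$. Since $Y_1>0$, we can choose $\delta$ so that $C\Pr(Y_1<\delta)\le1/2$. Then $m_t$ is bounded uniformly in $t$. Using also $1/Y_1\le\phi(G_1)/u_1$, we conclude that for all $0<\sigma<s$,
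\begin{align}
\langle\phi(G)^\sigma\rangle<\infty,\qquad\Pr(Y_1<\delta)\le C\delta^\sigma.\label{apriori}
\end{align}

\emph{Step 4: the tail of $\phi(B)$.} Set $\delta=t^{-\gamma}$ in Eq.~(\ref{key}). Markov's inequality and Eq.~(\ref{apriori}) give
\begin{align}
\Pr(\phi(B)>t)\le Ct^{-(1-\gamma)\sigma'}+Ct^{-(1+\gamma)\sigma}
\end{align}
for any $\sigma'<1/2$ and $\sigma<s$. Because $s<1/2$, we can choose $\gamma>0$ small, and then $\sigma'$ and $\sigma$, so that both exponents exceed $s$. This proves the first bound in Eq.~(\ref{branch}).

\emph{Step 5: the tail of $\im B$.} If $\im B>t$, then $|\zeta-X|<1/t$ and every $Y_j<1/t$. For $|\zeta|\le\eta$, we integrate over $\zeta$ first and apply Eq.~(\ref{apriori}) to $Y_1$ and $Y_2$. The resulting probability is at most $Ct^{-1-2\sigma}$.

Now let $|\zeta|>\eta$ and $t>2/\eta$, which concerns only case (O). Some $j$ has $|X_j|\ge\eta/(2K)$, and so
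\begin{align}
\phi(G_j)\ge2|X_j|/Y_j\ge\eta t/K.\nonumber
\end{align}
The events $\phi(G_j)\ge\eta t/K$ and $Y_{j'}<1/t$ are independent, and neither involves $u_j$. Given all the other variables, the event that $|X_j|\ge\eta/(2K)$ and $|\zeta-X|<1/t$ has probability at most $CK/t$ over $u_j$. Summing over $j$ and using Eq.~(\ref{apriori}) again gives $Ct^{-1-2\sigma}$. Choosing $s/2<\sigma<s$ proves the second bound in Eq.~(\ref{branch}).

\section{Counting localised eigenvectors}\label{app:finite}

\emph{Construction.} By (Z2), there is a shape $\tau_0$ for which $\zeta$ has a density bounded below near zero. Let $\tau_1$ be the shape whose root has a single child, itself the root of $\tau_0$. For this shape, $\zeta$ is unbounded. The shapes and the constants below depend on $\omega$. As there are only countably many shapes, we may restrict to a set $I'\subset I$ of positive measure on which $s(\omega)\le s'$ and the same shapes and constants work.

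A \emph{trap} at the site $i$ is a path $i=i_0,i_1,\dots,i_{n+4}$ with side trees, joined to the rest of the graph by a single edge from $i_{n+4}$ to a site $j$. The sites $i_0$ and $i_1$ carry the shapes $\tau_0$ and $\tau_1$. The next $n$ sites carry arbitrary trees, and the last three carry none. We require that the trap has $m\le C_0\ln N$ sites, and that $j$ lies in the giant component of the rest. Traps at a given site are nested, so there are at most $C_0\ln N$ of them.

Leave aside the condition on $j$ for the moment. A given shape with $m$ sites and $\mathcal A$ automorphisms then occurs at $i$ an expected $[1+o(1)](pe^{-p})^m/\mathcal A$ times. Since $pe^{-p}=\kappa e^{-\kappa}$, this is asymptotically $\kappa^{n+5}$ times the probability that $n+5$ independent Poisson($\kappa$) trees have the prescribed shapes. Given the trap, the rest is an independent ER graph on $N-m$ sites.

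Let $g(\omega)$ be the resolvent of the rest at $j$. Let $u_k$ be the squared weight of the edge that follows $i_k$, and define $\zeta_k$ and $M_k$ accordingly. Put
\begin{align}
w=M_1\,\Pi\,M'\,(g,1)^{T},\nonumber
\end{align}
where $\Pi$ is the product over the $n$ middle sites and $M'$ is the product over the last three. The cavity resolvent at $i_1$ is $G_1=w_1/w_2$, and $G_{ii}=1/(\zeta_0-u_0G_1)$.

\emph{Criterion for localisation.} Fix $u^*$ with $\Pr(u\le u^*)>0$, and let
\begin{align}
F=\{\omega\in I:\ w_2^2\ge u^*|g'(\omega)|\}.\nonumber
\end{align}
This is a finite union of intervals. It does not depend on $V_i$ or on the weights at $i$. Averaging over those variables shows that, almost surely, no pole of $G_{ii}$ in $I$ is an endpoint of $F$ or an eigenvalue of a subgraph obtained by deleting sites that include $i$.

Each such pole is therefore a simple eigenvalue, and its eigenvector satisfies $\psi_{i_k}^2=u_{k-1}G_k^2\psi_{i_{k-1}}^2$. Since $w_2^{-2}=\prod_{k=1}^{n+4}u_kG_k^2$, its squared norm outside the trap is
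\begin{align}
u_{n+4}\,\psi_{i_{n+4}}^2|g'|=u_0\,\psi_i^2\,|g'|/w_2^2.\nonumber
\end{align}
If $u_0\le u^*$ and the eigenvalue lies in $F$, this is at most $\psi_i^2$. At least half of the squared norm is then inside the trap, and some component has $\psi^2\ge1/(2m)$.

\emph{The rest of the graph.} We have $|g'|=\sum_\nu a_\nu(\omega-\lambda_\nu)^{-2}$, where the $a_\nu\ge0$ sum to one. Remove intervals of half-width $1/(N\ln^2N)$ around these eigenvalues. The integral of $|g'|$ over what remains is at most $2N\ln^2N$. Hence $|g'|\le t_N=N\ln^4N$ outside a set of measure $4/\ln^2N$.

We now apply Markov's inequality and take a union over $m\le C_0\ln N$. Outside a deterministic set of energies of measure $O(1/\ln N)$, and for every such $m$, the site $j$ lies in the giant component and $|g'|\le t_N$ with probability at least $\theta/3$.

\emph{The chain.} The derivation of Eq.~(\ref{small}) applies with $B$ replaced by the constant $\sqrt{-1}$, and then needs no extended solution. In that case $1/\im G\le\|\Pi\|^2$, so $\Pr(\|\Pi\|^2>t)\ge ct^{-s}$ for geometric $n$. The total size of a geometric number of subcritical trees has an exponential tail. For large $C_0$, the restriction on $m$ therefore costs a probability of at most $1/N$, which is negligible compared with $t_N^{-s}$.

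The matrix $M'$ has a density (Appendix \ref{app:operator}). By compactness, there is a $c$ such that $\Pr(|e\cdot M'v|>c)\ge1/2$ for all unit vectors $e$ and $v$. Take $e$ to be the leading right singular vector of $\Pi$. Then $w'=\Pi M'(g,1)^T$ satisfies $|w'|\ge c\|\Pi\|$ with conditional probability at least $1/2$.

Next, $G_1=1/(\zeta_1-u_1w_1'/w_2')$. Since $\zeta_1$ is unbounded, it charges two bounded intervals that are as far apart as we wish. For any fixed $\delta_0>0$, the event that $|G_1|\le\delta_0$ and $\|M_1\|\le C$ thus has probability bounded below, uniformly in $w'$. On this event, $|w_2|\ge c|w'|$. We choose $\delta_0$ so small that $\zeta_0$ has a density bounded below on $[-2u^*\delta_0,2u^*\delta_0]$.

Combining these estimates and summing over shapes, the expected number of traps at $i$ with $\omega\in F$, $u_0\le u^*$ and $|G_1|\le\delta_0$ is at least $ct_N^{-s'}$. This holds for all $\omega\in I'$ outside a set of vanishing measure.

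\emph{Energy averaging.} The spectral weight at $i$ satisfies
\begin{align}
\sum_{\lambda_\nu\in F}|\psi_i^{(\nu)}|^2=\lim_{\delta\to0}\frac{|\{\omega\in F:|\zeta_0-u_0G_1|<\delta\}|}{2\delta}.\nonumber
\end{align}
The ratio on the right is at most one, by Boole's identity $|\{\omega:|G_{ii}|>1/\delta\}|=2\delta$ \cite{aw}. We may therefore take expectations before the limit, and then use the lower bound on the density of $\zeta_0$. The mean of the left-hand side, summed over the traps at $i$ with $u_0\le u^*$, is thus at least $ct_N^{-s'}$.

Finally, we sum over $i$. Each eigenvector is counted with total weight at most $C_0\ln N$, and each one counted meets the localisation criterion. Their mean number is therefore at least $cNt_N^{-s'}/\ln N\ge cN^{1-s'}/\ln^3N$. This proves Theorem 2.

\section{Existence of extended solutions}\label{app:extended}

This appendix only confirms that the hypothesis of Theorem 1 is met. The analogous fact for unweighted trees is due to Arras and Bordenave \cite{ab}. Let $u=\hat u/p$, $|V|\le W$ and $|\omega|\le\omega_0<2$. We show that, for large $p$ and small $W\ge0$, almost every such $\omega$ has an extended solution with mean LDoS bounded below.

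Here $G$ is the unconditioned resolvent at $E=\omega-i\epsilon$, with $0<\epsilon\le1$, and $\Sigma=\sum_ju_jG_j$. We define $G$ as the limit over truncations of the tree. This limit exists for large $\epsilon$, where the recursion is a contraction in mean, and elsewhere by Vitali's theorem.

Let $g_*$ be the root of $g(E-g)=1$ with positive imaginary part. In our region, $\im g_*\ge3c_0$ for some $c_0>0$, and the other root has imaginary part at most $-3c_0$. Let $\chi$ increase continuously from $0$ at $c_0$ to $1$ at $2c_0$, and put $y(\epsilon)=\langle\chi(\im G)\rangle$.

Suppose that $y(\epsilon)\ge1/2$. Then
\begin{align}
\langle e^{-p\,\im\Sigma}\rangle\le\exp\big[-\tfrac p2\langle1-e^{-c_0\hat u}\rangle\big]=e^{-2c_1p},\nonumber
\end{align}
which defines $c_1\in(0,1)$. Hence $\im\Sigma\ge c_1$ and $|G|\le1/c_1$, except with probability $e^{-c_1p}$. The bound on $|G|$ holds automatically if $\epsilon=1$. In either case, it holds for all the children of a site with probability tending to one.

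By the law of large numbers, $\Sigma$ is then close in probability to $\bar G=\langle G;|G|\le1/c_1\rangle$. It follows that $G$ is close in probability to $1/(E-\bar G)$, and so $\bar G$ is close to $1/(E-\bar G)$. The errors vanish as $p\to\infty$ and $W\to0$, uniformly in $E$. Since $\im\bar G\ge0$, the nearby root is $g_*$, and therefore $y(\epsilon)\ge3/4$.

We have shown that $y(1)\ge3/4$, and that $y$ takes no value in $[1/2,3/4)$. By continuity, $y(\epsilon)\ge3/4$ for all $\epsilon\in(0,1]$. For almost every $\omega$, the finite limit of $G$ as $\epsilon\to0^+$ exists almost surely, by the theorems of Fatou and Fubini. It solves Eq.~(\ref{cavity}) and has $\Pr(\im G\ge c_0)\ge3/4$.

\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{act} R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C \textbf{6}, 1734 (1973).
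\bibitem{mf} A. D. Mirlin and Y. V. Fyodorov, Phys. Rev. Lett. \textbf{72}, 526 (1994).
\bibitem{evers} F. Evers and A. D. Mirlin, Rev. Mod. Phys. \textbf{80}, 1355 (2008).
\bibitem{cstv} L. F. Cugliandolo, G. Schehr, M. Tarzia and D. Venturelli, \emph{Multifractal phase in the weighted adjacency matrices of random Erd\"os-R\'enyi graphs}, arXiv:2404.06931.
\bibitem{br} J. W. Baron and T. Rogers, \emph{Local density of states distribution and multifractal eigenvectors of weighted random networks via the cavity approach}, arXiv:2606.10915.
\bibitem{ab} A. Arras and C. Bordenave, Commun. Math. Phys. \textbf{403}, 495 (2023).
\bibitem{bcs} E. Bordiga, G. Cipolloni and M. Salvi, \emph{Sharp threshold for the emergence of absolutely continuous spectrum in Galton-Watson trees}, arXiv:2612.26946.
\bibitem{bchhk} P. Bourgade, G. Cipolloni, J. Henheik, J. Huang and A. Knowles, \emph{Bulk universality for Erd\H{o}s-R\'enyi graphs with diverging mean degree}, arXiv:2612.28928.
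\bibitem{bordenave} C. Bordenave, Ann. Henri Poincar\'e \textbf{16}, 2465 (2015).
\bibitem{liu} Q. Liu, Stoch. Process. Appl. \textbf{95}, 83 (2001); J. Mei and Q. Liu, arXiv:2412.21173.
\bibitem{kesten} H. Kesten, Acta Math. \textbf{131}, 207 (1973).
\bibitem{glp} Y. Guivarc'h and \'E. Le Page, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{52}, 503 (2016).
\bibitem{fhs} R. Froese, D. Hasler and W. Spitzer, Commun. Math. Phys. \textbf{269}, 239 (2007).
\bibitem{ke} S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B \textbf{6}, 3598 (1972).
\bibitem{rogers} T. Rogers, I. P\'erez Castillo, R. K\"uhn and K. Takeda, Phys. Rev. E \textbf{78}, 031116 (2008).
\bibitem{bl} C. Bordenave and M. Lelarge, Random Struct. Algorithms \textbf{37}, 332 (2010).
\bibitem{korevaar} J. Korevaar, \emph{Tauberian Theory} (Springer, 2004), Chap.~III.
\bibitem{fs} Y. V. Fyodorov and D. V. Savin, JETP Lett. \textbf{80}, 725 (2004).
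\bibitem{deimling} K. Deimling, \emph{Nonlinear Functional Analysis} (Springer, 1985), Sec.~19.
\bibitem{aw} M. Aizenman and S. Warzel, \emph{Random Operators} (American Mathematical Society, 2015).
\end{thebibliography}

\end{document}
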